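\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claimx}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\taskbox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{On Directed Spanners with Few Terminal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Directed Pairwise Spanner} we are given a digraph with arc costs and arc lengths, and $k$ terminal pairs with length bounds. We seek a cheapest subgraph in which every pair is within its bound. Without the bounds, the problem is polynomial for every fixed $k$ by a theorem of Feldman and Ruhl [SIAM J. Comput. 2006]. With the bounds, such a result was known for undirected graphs.

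We settle the directed case. For integer lengths and bounds at most $L$ we solve the problem in $n^{O(k\log k)}(L+1)^{O(k)}$ time. For arbitrary lengths and every fixed $k$ we give a polynomial-time approximation scheme that obeys all bounds exactly, and we show that there is no fully polynomial one for $k=2$, unless P${}={}$NP. Minimum-cost distance preservers and concave-cost flows with $k$ commodities, including directed buy-at-bulk, are computed exactly in $n^{O(k\log k)}$ time. Our algorithms use a token game, to which the accelerated moves of Such\'y [WG 2016] can be added to handle further terminals.

Finally, we show that for every $k=n^{1/2-o(1)}$ a directed distance preserver may need $\omega(n)$ arcs. Thus the linear-size theorem of Coppersmith and Elkin fails in weighted digraphs, which excludes the upper end of the range in a question of Bodwin.
\end{abstract}

\section{Introduction}

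Network design asks for a cheap subgraph that meets given connection requirements. The basic problem of this kind in digraphs is \textsc{Directed Steiner Network (DSN)}, where each of $k$ pairs $(s_i,t_i)$ must be connected by a path. In many applications a very long path is of no use, and so it is natural to bound the lengths of the paths as well. This leads to the following problem, also known as length-constrained or shallow-light Steiner network.

\taskbox{\textsc{Directed Pairwise Spanner (DPS)}}
{A digraph $G=(V,A)$, costs $c\colon A\to\mathbb{Q}_{\ge0}$, lengths $\ell\colon A\to\mathbb{Q}_{\ge0}$, and pairs $(s_i,t_i)$ with bounds $L_i$ for $i\in[k]$.}
{Find a minimum-cost subgraph $H$ of $G$ with $\dist_H(s_i,t_i)\le L_i$ for every $i\in[k]$.}

If all lengths are zero, this is DSN. If $L_i=\dist_G(s_i,t_i)$ for all $i$, the feasible subgraphs are called \emph{distance preservers}. We ask whether DPS is tractable for a fixed number of pairs.

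We write $n=|V|$, $m=|A|$, $[k]=\{1,\dots,k\}$, and $L=\max_i L_i$. We assume that $k\ge2$, that the pairs are distinct with $s_i\ne t_i$, and that $G$ has no loops or parallel arcs. Running times count arithmetic operations.

\paragraph*{Known Results}
Feldman and Ruhl~\cite{FR} solved DSN in $n^{O(k)}$ time by a game in which tokens trace the paths of a solution. The problem is W[1]-hard with respect to $k$~\cite{GNS}, and hence so is DPS. Such\'y~\cite{Suchy} considered instances whose paths can all be routed through a common vertex. He accelerated the game by computing whole Steiner trees separately and attaching each of them in a single move, so that most terminals do not contribute to the exponent. Feldmann and Marx~\cite{FM} showed that minimal DSN solutions have treewidth $O(k)$, gave a dynamic program for solutions of small treewidth, and classified the tractable demand patterns. The structural arguments in these papers replace a path by any other path with the same ends, which length bounds do not allow.

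For DPS with one pair and binary lengths, the problem is NP-hard and has a fully polynomial-time approximation scheme (FPTAS)~\cite{Hassin}. In \emph{undirected} graphs with a common bound, Babay, Dinitz, and Zhang~\cite{BDZ} gave an $n^{O(k^4)}$ algorithm for unit lengths, and an FPTAS for arbitrary lengths and fixed $k$. See~\cite{SSV} for undirected distance preservers. In that setting, shortest paths can be chosen so that any two share at most one subpath, and all branching vertices can be guessed. Two directed shortest paths may share arbitrarily many subpaths, which they visit in opposite orders. Work on the directed problem has concentrated on approximation for unbounded $k$~\cite{DK,CDKL,GKL,CJ}. We know of no earlier polynomial algorithm for general digraphs, even for unit lengths and three pairs. Similarly, the algorithm of Erickson, Monma, and Veinott~\cite{EMV} for concave-cost flows with few terminals treats a single commodity.

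Very recently, \textsc{Directed Disjoint Shortest Paths} was shown to be polynomial for fixed $k$ by Amiri~\cite{Amiri}, by Cao, Qi, and Wang~\cite{CQW}, and by Lochet, Ramanujan, and Saurabh~\cite{LRS}. The last paper is the closest to ours in technique. It decomposes $k$ disjoint shortest paths recursively along cuts of size $O(k^2)$ and sketches an improvement to $O(k\log k)$. Amiri's structure theorem also covers paths that are not disjoint.

Concerning size, Coppersmith and Elkin~\cite{CE} proved that any $O(\sqrt n)$ pairs in a weighted undirected graph have a distance preserver with $O(n)$ edges, and that this range is best possible. Bodwin~\cite{Bodwin} proved the same for $O(n^{1/3})$ pairs in digraphs. He asked where between $n^{1/3}$ and $n^{1/2}$ the directed threshold lies (Open Question~1 in the arXiv version). The lower bounds known for weighted digraphs are those for undirected graphs; see the overview in~\cite{HXX}.

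\paragraph*{Our Contribution}
We first show what cannot be expected, even for two pairs. If each pair has its own length function, the problem is NP-hard with lengths in $\{0,1\}$. With one length function encoded in binary, there is no FPTAS unless P${}={}$NP, in contrast to the undirected case.

Our main result is an algorithm for DPS with integer lengths that runs in $n^{O(k\log k)}(L+1)^{O(k)}$ time. The problem is therefore polynomial for every fixed $k$ when the lengths are polynomially bounded. Since an edge can be modeled by a standard directed gadget, this also lowers the undirected exponent from $O(k^4)$ to $O(k\log k)$. For arbitrary lengths we give a polynomial-time approximation scheme (PTAS) that violates no bound. The same game computes minimum-cost distance preservers and concave-cost multicommodity flows exactly, in $n^{O(k\log k)}$ time.

The algorithm uses a token game that resembles Such\'y's accelerated game. A single move may attach the outcome of an arbitrary play computed separately, where he attaches a Steiner tree. Our analysis uses a ball of small round-trip radius. A shortest path could be rerouted through the center of such a ball, so it cannot be long between two visits to the ball. We deduce that $O(k\log k)$ tokens suffice.

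This last bound is a version of the decomposition in~\cite{LRS}. We use their estimate on how much a distance function varies along a shortest path, and we obtain a full proof by combining it with the ball growing of Leighton and Rao~\cite{LR}. Their algorithm does not apply here, because its states are boxes of distances in the input graph. Our paths are shortest only in the unknown optimal subgraph and, for concave costs, only with respect to unknown lengths. Like the dynamic program of~\cite{FM}, our game does not need to know the decomposition. Such\'y's original acceleration can be added to it: a set $T$ of further terminals that only have to be reachable from a root costs a factor of $3^{|T|}$.

Finally, we show that overlaps in opposite orders also make solutions larger. For every $k=n^{1/2-o(1)}$ there are instances whose distance preservers have $\omega(n)$ arcs, and for $k=\sqrt n$ we obtain $\Omega(n\sqrt{\log n/\log\log n})$ arcs. This separates weighted digraphs from undirected graphs. It rules out every answer of the form $n^{1/2-o(1)}$ to Bodwin's question, but does not improve the lower end of his range.

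\paragraph*{Organization of the paper}
Section~\ref{sec:hard} contains the hardness results. The game and the exact algorithm are in Section~\ref{sec:main}. We extend them to further terminals in Section~\ref{sec:term} and to concave costs in Section~\ref{sec:concave}. Section~\ref{sec:ptas} gives the approximation scheme and Section~\ref{sec:size} the lower bound on size. Section~\ref{sec:concl} lists open questions.

\section{Unrestricted Lengths}\label{sec:hard}

We begin with two reductions that explain the assumptions of our algorithms.

\begin{theorem}\label{thm:hard}
Let $k=2$ and let all costs be in $\{0,1\}$.
\begin{enumerate}[(a)]
\item If each pair has its own length function, then DPS is NP-hard, even with lengths in $\{0,1\}$.
\item With one length function encoded in binary, DPS has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take a CNF formula with $a$ variables and $h$ clauses. Add dummy occurrences, which belong to no clause, until every literal has the same number $b\ge1$ of occurrences. For each occurrence create an arc of cost $1$ on two new vertices. All other arcs have cost $0$ and are red or blue.

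For each of the two literals of the $j$-th variable, use red arcs to link the arcs of its occurrences into a path from $u_{j-1}$ to $u_j$. For each occurrence in the $j$-th clause, add blue arcs from $v_{j-1}$ to the tail of its arc and from the head of its arc to $v_j$. For the pair $(u_0,u_a)$ the blue arcs have length $1$, and for the pair $(v_0,v_h)$ the red arcs have length $1$. All other lengths and both bounds are $0$.

A feasible path for the first pair selects one literal per variable and costs $ab$. A feasible path for the second pair selects one occurrence per clause. Hence cost $ab$ can be achieved if and only if the formula is satisfiable.

(b) Let $a_1,\dots,a_h$, with sum $2\beta$, be an instance of \textsc{Partition}. Create vertices $u_j,v_j$ for $0\le j\le h$. The $j$-th gadget, $j\in[h]$, consists of two disjoint arcs $x_j$ and $y_j$ of cost $1$. For $z\in\{x_j,y_j\}$, add arcs of cost $0$ from $u_{j-1}$ and $v_j$ to the tail of $z$, and from the head of $z$ to $u_j$ and $v_{j-1}$. The arc from $u_{j-1}$ to the tail of $x_j$ and the arc from $v_j$ to the tail of $y_j$ have length $a_j$. All other lengths are $0$. The pairs are $(u_0,u_h)$ and $(v_h,v_0)$, both with bound $\beta$. The whole graph is a feasible solution.

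Let $U_j$ consist of all $u_i,v_i$ with $i\ge j$ and of the gadgets with index greater than $j$. A path from $u_0$ to $u_h$ first enters $U_j$ by going from $u_{j-1}$ through $x_j$ or $y_j$ to $u_j$. A path from $v_h$ to $v_0$ has to leave $U_j$, and it can do so only by going from $v_j$ through $x_j$ or $y_j$. Thus every solution costs at least $h$.

A solution of cost $h$ contains exactly one of $x_j,y_j$ for every $j$. The first choice adds $a_j$ to the distance of the first pair, and the second adds $a_j$ to that of the second pair. So cost $h$ can be achieved if and only if the numbers split into two parts of sum $\beta$. A $(1+\frac1{2h})$-approximation decides this.
\end{proof}

\section{Restriction to Small Integer Lengths}\label{sec:main}

We now turn to the main result.

\begin{theorem}\label{thm:main}
DPS with integer lengths and bounds can be solved in $n^{O(k\log k)}(L+1)^{O(k)}$ time.
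\end{theorem}

The proof has three steps. Subsection~\ref{sec:game} defines the game. Subsection~\ref{sec:few} shows that some optimal solution can be played with few tokens. Subsection~\ref{sec:alg} shows how to find a best such play.

\subsection{Token Game}\label{sec:game}

A \emph{token} is a triple $(i,u,v)$ with a \emph{color} $i\in[k]$ and $u,v\in V$. It stands for a walk from $u$ to $v$ that has already been built for the $i$-th pair. A \emph{configuration} is a multiset of tokens. A \emph{join} replaces two tokens $(i,u,v)$ and $(i,v,x)$ by $(i,u,x)$. \emph{Plays} are defined recursively by two types of moves.
\begin{enumerate}[(1)]
\item \emph{Opening.} For an arc $e=(u,v)$ and a nonempty set $S\subseteq[k]$, the opening $(e,S)$ is a play. It ends in $\{(i,u,v)\mid i\in S\}$.
\item \emph{Merging.} Two plays that end in $K$ and $K'$ can be merged into one play. It ends in a configuration of our choice that arises from the multiset union of $K$ and $K'$ by any number of joins.
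\end{enumerate}
The \emph{size} of a play is its number of openings. Its \emph{width} is the largest number of tokens in a configuration in which it, or any play used to build it, ends. The \emph{goal} is the configuration $\{(i,s_i,t_i)\mid i\in[k]\}$.

An arc may be opened several times. This does no harm, since we will pay for each opening. The following lemma holds by induction on the play, as a join concatenates two walks.

\begin{lemma}\label{lem:walks}
Given a play, we can assign to each token $(i,u,v)$ of its final configuration a walk from $u$ to $v$, so that the walks of color $i$ together traverse each arc $e$ once for every opening $(e,S)$ with $i\in S$.
\end{lemma}

The converse, with small width, holds for the following systems of paths.

\begin{definition}
A list of paths, each with at least one arc, is a \emph{geodesic system} if there are positive lengths on the arcs of their union such that each of them is a shortest path in this union.
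\end{definition}

Subpaths of the paths of a geodesic system again form a geodesic system. Moreover, in any graph with nonnegative lengths, shortest paths for given pairs can be chosen to form a geodesic system. Indeed, if we add a sufficiently small positive number to every length, then the paths that are shortest afterwards were also shortest before.

Let $w(k)$ be the least integer $w\ge3k$ with
\begin{equation}\label{eq:w}
k\,(62+36\log_{1.1}w)\le w/20 .
\end{equation}
Then $w(k)=O(k\log k)$.

\begin{lemma}\label{lem:play}
Let $P_1,P_2,\dots$ be a geodesic system of at most $k$ paths, where $P_i$ leads from $s_i$ to $t_i$. There is a play of width at most $w(k)$ that ends with exactly the tokens $(i,s_i,t_i)$. Its openings are $(e,\{i\mid e\in P_i\})$, one for each arc $e$ of the union of the paths.
\end{lemma}

\subsection{Plays with Few Tokens}\label{sec:few}

Fix a geodesic system of at most $k$ paths. Let $H$ be their union, $E$ its arc set, and $\lambda$ the positive lengths from the definition.

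For $F\subseteq E$, a \emph{run} of $F$ is a maximal nonempty subpath of some $P_i$ with all arcs in $F$. A \emph{break} of $F$ is a pair of consecutive arcs of some $P_i$ of which exactly one is in $F$. Runs and breaks are counted separately for each $i$.

We measure distances between arcs. Let $M$ be larger than the total length of $H$. Put $\delta(e,e)=0$ and, for $e\ne f$,
\[
\delta(e,f)=\min\{M,\ \dist_H(\mathrm{head}(e),\mathrm{tail}(f))+\lambda(f)\},
\]
where the distance is taken with respect to $\lambda$. The function $\delta$ satisfies the triangle inequality. It is additive along each $P_i$, because subpaths of $P_i$ are shortest. The \emph{round-trip ball} with center $z\in E$ and radius $\rho$ is
\[
B(z,\rho)=\{f\in E\mid \delta(z,f)+\delta(f,z)\le\rho\}.
\]

\begin{lemma}\label{lem:sep}
Let $\omega\colon E\to\{0,\dots,k\}$ be weights of total $W\ge2k$. There is a set $Y\subseteq E$ with $W/20\le\omega(Y)\le19W/20$ and at most $k(62+36\log_{1.1}W)$ breaks.
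\end{lemma}

\begin{proof}
Let $\rho$ be the least radius for which some ball $B(z,\rho)$ has weight more than $W/2$, and fix such a center $z$. A ball of radius $0$ is a single arc and has weight at most $k\le W/2$, so $\rho>0$. Put $J=\lfloor\log_{1.1}W\rfloor+1$ and $\Delta=\rho/(3J)$.

\begin{claimx}\label{cl:far}
There are sets $X_1,X_2\subseteq E$, each of weight at least $W/20$ and of total weight more than $0.9W$, such that $\delta(e,f)>\Delta$ for all $e\in X_1$ and $f\in X_2$.
\end{claimx}

To prove the claim, let $R$ initially be the set of arcs of positive weight, and repeat the following until $R$ is empty. Pick $e\in R$, and for $0\le j\le J$ let
\[
O_j=\{f\in R\mid\delta(e,f)\le j\Delta\},\qquad I_j=\{f\in R\mid\delta(f,e)\le j\Delta\}.
\]
The set $O_J\cap I_J$ lies in $B(e,2\rho/3)$, which has weight at most $W/2$ by the choice of $\rho$. Hence $O_J$ or $I_J$ has weight at most $3W/4$. Let $D_0\subseteq\dots\subseteq D_J$ be the corresponding chain. Since $\omega(D_0)\ge1$ and $1.1^J>W$, there is a $j<J$ with $\omega(D_{j+1})\le1.1\,\omega(D_j)$. We call $D_j$ an \emph{out-piece} or an \emph{in-piece}, according to the chain, and delete $D_{j+1}$ from $R$.

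Let $f$ be in the new piece and let $f'$ remain in $R$. By the triangle inequality, $\delta(f,f')>\Delta$ for an out-piece and $\delta(f',f)>\Delta$ for an in-piece. Now list the out-pieces in the order of their creation, followed by the in-pieces in the reverse order of their creation. The distance from any piece to any piece later in the list exceeds $\Delta$.

The pieces have total weight at least $W/1.1>0.9W$, and each has weight at most $3W/4$. Let $X_1$ be the union of the shortest prefix of the list with weight at least $W/20$, and let $X_2$ be the union of the other pieces. Then $\omega(X_1)<0.8W$ and so $\omega(X_2)>0.1W$. This proves the claim.

\medskip
The set $(X_1\cup X_2)\cap B(z,\rho)$ has weight more than $0.4W$. So one of $X_1,X_2$ has weight more than $0.2W$ inside $B(z,\rho)$. Let $g(f)=\min_{e\in X_1}\delta(e,f)$. This function is $0$ on $X_1$ and exceeds $\Delta$ on $X_2$. Choose $\rho'\in[\rho,2\rho]$ and $\tau\in(0,\Delta)$ uniformly at random, and let
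\[
Y=B(z,\rho')\cap\{f\mid g(f)\le\tau\}\quad\text{or}\quad Y=B(z,\rho')\cap\{f\mid g(f)>\tau\},
\]
according to whether that set is $X_1$ or $X_2$. Then $\omega(Y)>0.2W$, and $Y$ avoids the other of the two sets. Thus the weight of $Y$ is as required for every outcome.

It remains to count the breaks on a path $P_i$. There are none if $P_i$ avoids $B(z,2\rho)$. Otherwise let $e'$ and $e''$ be its first and last arcs in this ball, and let $Q$ be the subpath from $e'$ to $e''$. Going through $z$ shows that $\delta(e',e'')\le4\rho$ and $\delta(e'',e')\le4\rho$.

Consider any function $h$ with $h(f')-h(f)\le\delta(f,f')$ for all $f,f'\in E$. Since $\delta$ is additive along $Q$, the increases of $h$ between consecutive arcs of $Q$ sum to at most $4\rho$. Since $h(e')-h(e'')\le4\rho$, the decreases sum to at most $8\rho$. So the total variation of $h$ along $Q$ is at most $12\rho$.

This applies to $g$, to $\delta(z,\cdot)$, and to $-\delta(\cdot,z)$. In particular, the round-trip distance from $z$ has total variation at most $24\rho$ along $Q$. In expectation, the threshold $\rho'$ therefore separates at most $24$ consecutive pairs of $Q$, and the threshold $\tau$ separates at most $12\rho/\Delta=36J$. At most two more breaks occur, at the ends of $Q$. The expected total number of breaks is thus at most $k(26+36J)\le k(62+36\log_{1.1}W)$, and some outcome meets this bound.
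\end{proof}

A \emph{hierarchy} is obtained by splitting $E$ recursively into two nonempty parts until single arcs remain. The sets that occur, including $E$, are its \emph{clusters}.

\begin{lemma}\label{lem:hier}
There is a hierarchy in which every cluster has at most $w(k)$ runs.
\end{lemma}

\begin{proof}
Write $w=w(k)$. The set $E$ has at most $k$ runs. Let $F$ have at least two arcs and $W\le w$ runs. We show how to split it.

If $W\le w-k$, we split off any single arc. This arc has at most $k$ runs, and the rest has at most $W+k$.

Otherwise $W>2k$. Let $\omega(e)$ be the number of runs of $F$ that start with $e$, and take $Y$ from Lemma~\ref{lem:sep}. Both $F\cap Y$ and $F\setminus Y$ have positive weight, so both are nonempty. A run of either set starts where a run of $F$ starts, or at the second arc of a break of $Y$. By~\eqref{eq:w}, each of the two sets has at most $19w/20+w/20=w$ runs.
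\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:play}]
For each cluster $F$ of this hierarchy we build a play that ends with one token per run of $F$, recording the color and the ends of the run. For a single arc we use the opening from the statement. For a larger cluster we merge the plays of its two parts and join the tokens of runs that are consecutive on their path. The play for $E$ is the desired one.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

We state the dynamic program in a form that serves all our applications.

\begin{lemma}\label{lem:dp}
Consider the game with $k$ colors. Suppose we are given $w\ge k$, a vector $b\in\mathbb{Z}_{\ge0}^h$, and a list of permitted openings, each with a real weight and a vector in $\mathbb{Z}_{\ge0}^h$. An opening may be listed several times with different data. For every configuration $K$ and every $x\le b$, we can find a play of minimum total weight among those of width at most $w$ and size at most $m$ that end in $K$ and whose vectors sum to $x$. Apart from reading the list, this takes
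\[
(kn)^{O(w)}\cdot h^{O(1)}\cdot\prod_{j=1}^h\binom{b_j+2}{2}
\]
time, where the factor $h^{O(1)}$ is omitted for $h=0$.
\end{lemma}

\begin{proof}
There are at most $(kn^2+1)^{2w}$ configurations with at most $2w$ tokens. By a graph search we determine which of them arise from which by joins. We then fill a table indexed by a configuration with at most $w$ tokens, a size, and a vector $x\le b$, in the order of increasing size. Entries of size $1$ come from the list. For a larger size we try all pairs of entries that can be merged into the given one. The product in the statement is the number of pairs $x',x''\in\mathbb{Z}_{\ge0}^h$ with $x'+x''\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give the opening $(e,S)$ the weight $c(e)$ and the vector whose $i$-th coordinate is $\ell(e)$ for $i\in S$ and $0$ otherwise. Apply Lemma~\ref{lem:dp} with $w=w(k)$ and $b=(L_1,\dots,L_k)$. Take the lightest play found that ends in the goal, and output its opened arcs. As $k\le n^2$, the running time is as claimed.

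By Lemma~\ref{lem:walks}, the output contains a walk of length at most $L_i$ from $s_i$ to $t_i$ for every $i$. Its cost is at most the weight of the play.

Conversely, let $H$ be an optimal solution. Choose shortest paths \emph{in $H$} for the $k$ pairs so that they form a geodesic system. The play of Lemma~\ref{lem:play} opens each arc of their union once. So it has size at most $m$, weight at most $c(H)$, and vector at most $b$. Hence the output is optimal.
\end{proof}

Changing the list of openings gives two results for arbitrary lengths.

\begin{corollary}
For arbitrary nonnegative lengths, the following can be computed:
\begin{enumerate}[(a)]
\item a minimum-cost distance preserver, in $n^{O(k\log k)}$ time;
\item for a feasible DPS instance and $\varepsilon\in(0,1]$, a subgraph $H$ of cost at most the optimum with $\dist_H(s_i,t_i)\le(1+\varepsilon)L_i$ for all $i$, in $n^{O(k\log k)}\varepsilon^{-O(k)}$ time.
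\end{enumerate}
\end{corollary}

\begin{proof}
(a) Use no vectors. Permit color $i$ on $e=(u,v)$ only if $\dist_G(s_i,u)+\ell(e)=\dist_G(s_i,v)<\infty$. The walks from $s_i$ to $t_i$ along such arcs are exactly the shortest walks.

(b) If $L_i=0$, permit color $i$ only on arcs of length $0$. Otherwise use $\lfloor n\ell(e)/(\varepsilon L_i)\rfloor$ in the $i$-th coordinate and put $b_i=\lfloor n/\varepsilon\rfloor$. The play of an optimal solution is still admissible. The resulting walk of color $i$ contains a path from $s_i$ to $t_i$ with fewer than $n$ arcs. On this path, rounding has hidden a length of at most $\varepsilon L_i$.
\end{proof}

\section{Further Terminals without Bounds}\label{sec:term}

Suppose that the instance also specifies a root $r$ and a set $T\subseteq V$, and that the solution must contain a path, of any length, from $r$ to each vertex of $T$. Treating these requirements as pairs would put $|T|$ into the exponent. We avoid this with the accelerated moves of~\cite{Suchy}. The pedestal problem of that paper corresponds to zero lengths and pairs that form a cycle through $r$; for this special case its exponent is smaller than ours.

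\begin{theorem}
With integer lengths and bounds, this extension of DPS can be solved in $3^{|T|}\cdot n^{O(k\log k)}(L+1)^{O(k)}$ time.
\end{theorem}

\begin{proof}
For $v\in V$ and $D\subseteq T$, let $ST(v,D)$ be the least cost of a subgraph with a path from $v$ to each vertex of $D$. All these values can be computed in $3^{|T|}n^{O(1)}$ time~\cite{DW,EMV}.

For each $i$ we try $n+1$ options. Either we keep one color for the pair $(s_i,t_i)$, or we choose a vertex $z_i$ and use three colors, for the pairs $(s_i,z_i)$, $(z_i,t_i)$, and $(r,z_i)$. The last two colors are called \emph{live}. Colors whose two ends coincide are omitted. The $i$-th coordinate of the vectors, bounded by $L_i$, records the total length of the one or two colors that lead from $s_i$ to $t_i$.

An opening $((u,v),S)$ in which $S$ contains a live color may in addition \emph{carry} a set $D\subseteq T$. This increases its weight by $ST(v,D)$. We record $D$ in $|T|$ further coordinates, each bounded by $1$. We apply Lemma~\ref{lem:dp} with width $w(3k)$. To the weight of a play that reaches the goal for the new colors and carries $D$ in total, we add $ST(r,T\setminus D)$. We output the opened arcs and the Steiner trees of the best play over all options. The running time is as claimed.

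The output is feasible. The bounds hold by Lemma~\ref{lem:walks}. Every vertex on a walk of a live color is reachable from $r$, and hence so is every vertex of $T$.

Conversely, let $H$ be an optimal solution. Add a small positive number to all lengths, and let $P_i$ be a shortest path from $s_i$ to $t_i$ in $H$. If some vertex of $P_i$ is reachable from $r$ in $H$, let $z_i$ be the first such vertex, split $P_i$ at $z_i$, and add a shortest path in $H$ from $r$ to $z_i$. Otherwise keep $P_i$. The nontrivial paths among these form a geodesic system of at most $3k$ paths. We call their union the \emph{core}.

Let $Z$ consist of $r$ and the vertices of the live paths. By the choice of the $z_i$, every vertex of the core that is reachable from $r$ in $H$ lies in $Z$. Grow vertex-disjoint out-trees in $H$, one from each vertex of $Z$, until they cover all vertices reachable from $r$. The head of any tree arc is reachable from $r$ and is not in $Z$, so no tree arc is in the core. Let $D_v$ be the set of vertices of $T$ in the tree of $v$. Then the cost of the core plus $\sum_{v\in Z}ST(v,D_v)$ is at most $c(H)$.

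Every $v\in Z\setminus\{r\}$ is the head of an arc of a live path. In the play of Lemma~\ref{lem:play}, let the opening of one such arc carry $D_v$. The set $D_r$ is paid for at the end. This yields a value of at most $c(H)$.
\end{proof}

\section{Concave Costs}\label{sec:concave}

In the next problem there are no length bounds, but the cost of an arc depends on its load.

\taskbox{\textsc{Concave Multicommodity Flow}}
{A digraph $G=(V,A)$, pairs $(s_i,t_i)$ with demands $d_i>0$ for $i\in[k]$, and for each arc $e$ a nondecreasing concave function $f_e\colon[0,\infty)\to[0,\infty)$ with $f_e(0)=0$, given by an evaluation oracle.}
{Send $d_i$ units of commodity $i$ from $s_i$ to $t_i$, for every $i$, so as to minimize $\sum_e f_e(x_e)$, where $x_e$ is the total flow on $e$.}

Directed nonuniform buy-at-bulk is the case $f_e(x)=c(e)+\ell(e)x$ for $x>0$.

\begin{theorem}
\textsc{Concave Multicommodity Flow} can be solved exactly in $n^{O(k\log k)}$ time.
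\end{theorem}

\begin{proof}
Give the opening $(e,S)$ the weight $f_e(\sum_{i\in S}d_i)$, and apply Lemma~\ref{lem:dp} with width $w(k)$ and no vectors. Route each commodity along its walk from Lemma~\ref{lem:walks}. The functions $f_e$ are subadditive, so this flow costs at most the weight of the play.

Conversely, take any feasible flow, with loads $x_e$, and let $H$ consist of the arcs with $x_e>0$. For each such arc, concavity and monotonicity give a slope $\lambda_e\ge0$ with
\[
f_e(y)\le f_e(x_e)+\lambda_e(y-x_e)\qquad\text{for all }y\ge0 .
\]
Choose a geodesic system of paths that are shortest in $H$ with respect to $\lambda$, and route each commodity along its path. The new loads $y_e$ satisfy $\sum_e\lambda_ey_e\le\sum_e\lambda_ex_e$. Therefore $\sum_ef_e(y_e)\le\sum_ef_e(x_e)$. The play of Lemma~\ref{lem:play} has weight exactly $\sum_ef_e(y_e)$.
\end{proof}

\section{Approximation for Arbitrary Lengths}\label{sec:ptas}

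We return to DPS with lengths encoded in binary. By Theorem~\ref{thm:hard}(b), the following result cannot be improved to an FPTAS unless P${}={}$NP.

\begin{theorem}
For all fixed $k$ and $\varepsilon>0$, there is a polynomial-time algorithm that, given a feasible DPS instance, finds a feasible solution of cost at most $1+\varepsilon$ times the optimum.
\end{theorem}

We cut an optimal solution into a constant number of cheap parts and choose a convex combination of plays for each part. A basic solution mixes only few plays, as is familiar from optimization with several budgets~\cite{GRSZ}. We can afford to buy all of them, and each pair then uses the plays that suit it best.

We use the following consequence of the ellipsoid method~\cite[Chapter~6]{GLS}. Consider a linear system with nonnegative variables, polynomially many rows, and columns of polynomial encoding length. Suppose that a column minimizing any given rational linear function can be found in polynomial time. Then in polynomial time we can find a basic feasible solution or decide that there is no solution.

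\begin{proof}
\emph{Rounding the costs.} We try every value for the largest cost $c_{\max}$ of an arc in an optimal solution, and delete the more expensive arcs. The case $c_{\max}=0$ is trivial. Otherwise we round all costs up to multiples of $\varepsilon c_{\max}/m$. This increases the optimum by a factor of at most $1+\varepsilon$. After rescaling the costs and adjusting $\varepsilon$, we may thus assume that the costs are polynomially bounded integers and that the optimum $C$ is positive. Put $\eta=\varepsilon/k$.

\emph{Cutting an optimal solution.} Take an optimal solution that is the union of a geodesic system $P_1,\dots,P_k$ of paths within their bounds, and take its hierarchy from Lemma~\ref{lem:hier}. We remove arcs in rounds, as long as the remaining arcs cost more than $\eta C$. In each round we pick an inclusion-minimal cluster whose remaining arcs cost more than $\eta C$. If it is a single arc, this arc becomes a \emph{heavy part}. Otherwise the remaining arcs of each of its two subclusters become a \emph{light part}. The new parts are then removed. The arcs left at the end form one more light part, and empty parts are discarded.

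There are fewer than $1/\eta$ rounds. So there are $N\le2/\eta+1$ parts, and every light part costs at most $\eta C$. If two consecutive arcs of some $P_i$ lie in different parts, they form a break of one of the at most $2/\eta$ clusters that defined a part. Each cluster has at most $2w(k)$ breaks. Hence the parts together have at most $k'=k+\lceil4w(k)/\eta\rceil$ runs, which is a constant.

We try all possibilities for the following data:
\begin{itemize}
\item for each $i$, the sequence of runs into which $P_i$ is cut, described by their ends and their parts, so that they lead from $s_i$ to $t_i$;
\item the arc of each heavy part;
\item the cost $C_j$ of each part $j$.
\end{itemize}
There are polynomially many possibilities.

\emph{The linear system.} Give each run its own color. For a light part $j$, let $\Pi_j$ be the set of plays of width at most $w(k')$, size at most $m$, and total opening cost at most $C_j$ that end with exactly the tokens of the runs of that part. For a heavy part, $\Pi_j$ contains only the corresponding opening. For $\pi\in\Pi_j$, let $\ell_i(\pi)$ be the total length of the walks of Lemma~\ref{lem:walks} whose colors are runs of $P_i$. Consider the system
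\[
\sum_{\pi\in\Pi_j}y_{j,\pi}=1\quad(j\in[N]),\qquad
\sum_{j\in[N]}\sum_{\pi\in\Pi_j}\ell_i(\pi)\,y_{j,\pi}\le L_i\quad(i\in[k]),\qquad y\ge0 .
\]
For the correct data it has a $0/1$ solution. Indeed, the runs of a part form a geodesic system, so Lemma~\ref{lem:play} gives a play for each part.

To minimize a linear function over the columns, we have to minimize a linear combination of the $\ell_i(\pi)$ over each $\Pi_j$. Such a combination is a sum over the openings of $\pi$. So Lemma~\ref{lem:dp} applies, with this combination as the weight and the cost as the only coordinate of the vector. We can therefore find a basic feasible solution $y$ whenever the system is feasible. We buy the arcs of all plays with $y_{j,\pi}>0$.

\emph{Feasibility.} Fix a pair $i$. In each part $j$, select a bought play of $\Pi_j$ with the least value of $\ell_i$. This value is at most $\sum_{\pi\in\Pi_j}\ell_i(\pi)y_{j,\pi}$. The selected plays supply a walk for every run of $P_i$. These walks concatenate to a walk from $s_i$ to $t_i$ of length at most $L_i$.

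\emph{Cost.} At most $N+k$ variables of a basic solution are positive. Every part has at least one of them, and a heavy part has exactly one. So beyond one play per part we buy at most $k$ plays, all from light parts. For the correct data the cost is at most $\sum_jC_j+k\eta C=(1+\varepsilon)C$. We output the cheapest solution found.
\end{proof}

\section{Size of Distance Preservers}\label{sec:size}

The previous sections show that overlaps in opposite orders are no obstacle to algorithms. We now show that they do affect the number of arcs needed.

\begin{theorem}\label{thm:size}
For all integers $d\ge2$ and $n\ge(4d)^{3d^2}$ there are an $n$-vertex digraph with positive lengths and at most $n^{1/2-1/(6d)}$ pairs such that every distance preserver has at least $(d-1)n/2$ arcs.
\end{theorem}

We take a product of $d$ grids and cover it by paths of $d$ types. In each grid, all types but one follow lines of distinct slopes, as in the constructions of~\cite{CE}. The remaining type runs backwards through the entire grid. Each type plays this special role once, which makes all paths longer than $\sqrt n$.

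\begin{proof}
Let $q$ be the largest integer with $n_0:=(dq^2)^d\le n$. Then $q\ge(4d)^d$, and $n_0\ge n\,(q/(q+1))^{2d}\ge n/2$. We construct a graph on $n_0$ vertices and pad it with isolated vertices.

\emph{One level.} Let $\Gamma=\{0,\dots,q-1\}\times\{0,\dots,dq-1\}$ and $N=|\Gamma|=dq^2$. Let $\iota(x,y)=dqx+y$ and $\Lambda=3d^2q$. For every \emph{level} $a\in[d]$ and \emph{type} $j\in[d]$, we partition $\Gamma$ into ordered chains and define a potential $\varphi_{a,j}$ on $\Gamma$.
\begin{itemize}
\item If $j\ne a$, the chains are the maximal progressions with step $(1,j)$, and $\varphi_{a,j}(x,y)=2jy-j^2x$. There are fewer than $2dq$ chains, one for each value of $y-jx$.
\item If $j=a$, there is one chain, which lists $\Gamma$ by decreasing $\iota$, and $\varphi_{a,a}=-\Lambda\iota$.
\end{itemize}
On $\Gamma$, the potentials of the first kind vary by less than $\Lambda$, and all potentials vary by less than $\Lambda N$.

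Along a step of a chain of type $j$, the increment of $\varphi_{a,j}$ exceeds that of every other $\varphi_{a,j'}$ by at least $1$. If $j,j'\ne a$, the difference of the increments is $(j-j')^2$. If $j'=a$, then $\varphi_{a,j}$ increases and $\varphi_{a,a}$ decreases. If $j=a$, then $\varphi_{a,a}$ increases by $\Lambda$.

\emph{The product.} Let $V=\Gamma^d$, $M=2\Lambda N+1$, and
\[
\Phi_j(z_1,\dots,z_d)=\sum_{a=1}^dM^a\varphi_{a,j}(z_a).
\]
A \emph{path of type $j$} is obtained by choosing one chain of type $j$ on each level and listing their product lexicographically, with level $d$ the most significant. For each $j$, the paths of type $j$ partition $V$. The graph consists of the arcs of all these paths, and the pairs are their ends.

An arc of a path of type $j$ makes one step on some level $a$, keeps the higher levels, and resets the lower ones. So for $j'\ne j$, the increment of $\Phi_j-\Phi_{j'}$ along this arc is at least
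\[
M^a-\sum_{b=1}^{a-1}(M-1)M^b=M>0 .
\]
In particular, every arc has a unique type. Put $\psi_j=d\Phi_j-\sum_{j'\in[d]}\Phi_{j'}$, and give an arc $(u,v)$ of type $j$ the length $\psi_j(v)-\psi_j(u)$. This length is positive, and it is strictly larger than $\psi_{j'}(v)-\psi_{j'}(u)$ for every $j'\ne j$.

Consequently, every walk from $s$ to $t$ has length at least $\psi_j(t)-\psi_j(s)$, with equality exactly if all its arcs have type $j$. Since the paths of type $j$ are vertex-disjoint, each of them is the unique shortest path between its ends. Hence every distance preserver contains all arcs of the graph.

\emph{Counting.} We have $q\ge(4d)^d$ and $n_0\le q^{3d}$. So the number $k$ of pairs satisfies
\[
k\le d(2dq)^{d-1}\le\frac{(4d)^{d/2}}{q}\sqrt{n_0}\le\sqrt{n_0/q}\le n_0^{1/2-1/(6d)} .
\]
The number of arcs is $dn_0-k\ge(d-1)n_0\ge(d-1)n/2$.
\end{proof}

Letting $d$ grow with $n$ gives the bounds stated in the introduction.

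\begin{corollary}
For every function $k(n)=n^{1/2-o(1)}$, there are weighted digraphs with at most $k(n)$ pairs whose distance preservers have $\omega(n)$ arcs. For $k(n)=\sqrt n$, they have $\Omega(n\sqrt{\log n/\log\log n})$ arcs.
\end{corollary}

\section{Conclusion and Future Directions}\label{sec:concl}

The theorem of Feldman and Ruhl extends to length bounds and to concave costs. The only property of a solution that the game needs is that its paths are shortest for one common length function, which does not have to be known. With a separate length function for each pair, two pairs are already hard.

Our exponent is larger than the one for DSN by a factor of $\log k$, and we do not know whether this factor can be removed, even in planar digraphs. It would also be interesting to know whether the precision $\varepsilon$ can be moved out of the exponent of the approximation scheme, and whether Theorem~\ref{thm:size} has an analogue for unit lengths.

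\end{document}
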